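\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\wind}{wd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sub}{\subseteq}
\newcommand{\chains}{\Phi}
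\newcommand{\conc}{{}^{\frown}}

\title{Spirals and Peano Continua with no Generic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basso, Codenotti and Vaccaro showed that many Peano continua carry no generic maximal chain of subcontinua. Their theorem applies to the Menger curve, the Sierpi\'nski carpet, and every compact surface other than the sphere and the projective plane. We give a short proof of it in full generality. The proof works with arcs in the space itself, and does not discretize the space, its chains or its homeomorphisms. An arc is made to wind around a cycle one turn at a time, and chains that wind in opposite directions are kept apart by the intermediate value theorem. The argument shows that every orbit is meager, and it removes a planarity assumption from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

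Let $X$ be a \emph{continuum}, that is, a nonempty compact connected metrizable space. By a \emph{chain} on $X$ we mean a family of subcontinua which is maximal among those totally ordered by inclusion. Such a family begins with a single point and swells continuously until it fills $X$. The chains form a compact metrizable space $\chains(X)$ on which $\Homeo(X)$ acts, and a chain is called \emph{generic} when it has a comeager orbit.

The interval and the circle have generic chains \cite[Appendix A]{BCV}. Gutman, Tsankov and Zucker \cite{GTZ} showed that the Hilbert cube and the closed manifolds of dimension at least $3$ have none. Basso, Codenotti and Vaccaro \cite{BCV} extended this to a large class of locally connected continua, or \emph{Peano continua}. The purpose of this paper is to give a short proof of their theorem.

We use their terminology. A set $K \sub X$ is \emph{locally separating} if its removal disconnects some connected open subset of $X$. A space is \emph{planar} if it embeds in $\R^2$, and \emph{locally non-planar} if it has no nonempty planar open subset. A \emph{circular covering} of $X$ is a cover by connected open sets $O_i$, indexed by $\Z/\ell\Z$ with $\ell \ge 4$, such that $\Cl(O_i)$ meets $\Cl(O_j)$ exactly when $i-j \in \{0,\pm 1\}$, and each set $O_i \setminus \bigcup_{j \ne i} O_j$ is connected.

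\begin{theorem}[{\cite[Theorem 1.2]{BCV}}]
\label{thm:BCV}
A Peano continuum $X$ without locally separating points has no generic chain in each of the following cases:
\begin{enumerate}
\item some nonempty open subset of $X$ is locally non-planar;
\item some planar open subset of $X$ contains a simple closed curve that is not locally separating;
\item $X$ admits a circular covering.
\end{enumerate}
\end{theorem}

The first case covers the Menger curve and the manifolds of dimension at least $3$. The second covers the Sierpi\'nski carpet and the surfaces with boundary. The third covers all closed surfaces but the sphere and the projective plane, about which we prove nothing here. When the action on $\chains(X)$ is minimal, the absence of a generic chain implies that the universal minimal flow of $\Homeo(X)$ is not metrizable \cite{BMT}. See \cite[Section 7]{BCV} for this and other consequences.

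Our argument gives slightly more than Theorem~\ref{thm:BCV}. Write $\T \coloneqq \R/\Z$.

\begin{theorem}
\label{thm:main}
Let $X$ be a Peano continuum without locally separating points. Every orbit of $\Homeo(X)$ in $\chains(X)$ is meager in each of the following cases:
\begin{enumerate}
\item some nonempty open subset of $X$ is locally non-planar;
\item $X$ contains a simple closed curve that is not locally separating;
\item some continuous map $X \to \T$ has nonzero winding number along a closed path.
\end{enumerate}
\end{theorem}

The proof in \cite{BCV} first translates the problem into finite combinatorics. The space is replaced by the nerves of its brick partitions, open sets of chains by walks, and homeomorphisms by monotone maps of graphs. A generic chain is shown to yield an approximate amalgamation property for walks, and this property is then refuted.

We stay in $X$ and make no such translation. Given a nonempty open set $\bV$ of chains, we find an arc such that every chain starting along it lies in $\bV$. Each of the three hypotheses allows us to choose this arc disjoint from a simple closed curve on which a circle-valued map, fixed in advance, has nonzero winding number. We attach to the arc a long spiral near the curve, in one direction or the other. Each turn of the spiral uses only the fact that two points of a connected open set lie on a simple closed curve in that set. The two resulting trees carry real-valued angle functions. If one chain could be moved close to each tree by a small homeomorphism, the difference of the two angles would be a continuous function on a continuum that skips an intermediate value.

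Several ideas come from earlier work. Winding in opposite directions is the idea of \cite{GTZ}, and the Baire category argument is the easy half of a criterion of Rosendal \cite[Proposition 3.2]{BMT}, which both \cite{GTZ} and \cite{BCV} use. The approximation of chains by arcs and tubes goes back to Gutman \cite{Gut}. From \cite[Section 6]{BCV} we take the use of lassos, the doubling of a path in order to prolong it without self-intersections, and the reduction of the three cases to one condition; our avoidable cycles play the part of their robust cycles. The savings come from the description of the topology of $\chains(X)$ in Lemma~\ref{lem:itinerary}, the one-turn induction in Proposition~\ref{prop:spiral}, and the intermediate value argument in Theorem~\ref{thm:criterion}, which applies directly to continua and homeomorphisms.

No result of \cite{BCV} or \cite{GTZ} is used in the proof. Besides textbook material we quote the $n$-arc theorem and, for case (1) only, the disjoint arcs property. Close relatives of both are also quoted in \cite[Section 4]{BCV}.

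\subsection{Plan of the paper}
Sections \ref{sec:chains} and \ref{sec:lifts} collect preliminaries on chains and on winding numbers. Section \ref{sec:arcs} relates open sets of chains to arcs. In Section \ref{sec:proof} we construct spirals, show that an avoidable cycle makes all orbits meager, and find such a cycle in each of the three cases.

\section{Chains on Peano Continua}
\label{sec:chains}

\emph{Throughout, $X$ is a Peano continuum with more than one point and without locally separating points, and $d$ is a compatible metric on it.}

\medskip

A \emph{path} is a continuous map defined on a compact interval, which is $[0,1]$ unless we say otherwise. An \emph{arc} is an injective path. We use the same letter for a path and its image, write $\lambda[s,t]$ for a subpath, and write $\lambda \conc \mu$ for a concatenation. A piece of a concatenation may reduce to a point. Arcs with the same endpoints are \emph{independent} if no two of them have any other point in common.

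We freely use that connected open subsets of a Peano continuum are arcwise connected, and that a path with distinct endpoints in a metric space contains an arc with the same endpoints \cite[Chapter VIII]{Nad}. We also need two classical theorems.

\begin{fact}[The $n$-arc theorem \cite{Nob, Zip, Why}]
\label{fact:n-arc}
If two distinct points of a Peano continuum are not separated by any set of fewer than $n$ other points, then they are joined by $n$ independent arcs.
\end{fact}

\begin{fact}[{The disjoint arcs property \cite[Theorem 1]{KP}}]
\label{fact:DAP}
In a locally non-planar Peano continuum without locally separating points, any two paths can be uniformly approximated, as closely as desired, by two disjoint paths.
\end{fact}

\begin{corollary}
\label{cor:three-arcs}
Any two distinct points of a connected open set $N \sub X$ are joined by three independent arcs in $N$. In particular, they lie on a simple closed curve in $N$.
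\end{corollary}
\begin{proof}
Removing points one at a time, we see that no finite set disconnects $N$. Collapse $X \setminus N$, if it is nonempty, to a point. In the resulting Peano continuum, Fact~\ref{fact:n-arc} joins the given points by four independent arcs. At most one of these passes through the collapsed point.
\end{proof}

\subsection{The topology of the space of chains}

The space $C(X)$ of subcontinua of $X$ carries the Vietoris topology. Chains are closed subsets of $C(X)$, and $\chains(X)$ is in turn given the Vietoris topology, in which it is compact and metrizable (see \cite[\S 14]{IN} and \cite[\S 2]{Usp}). The action is given by $h \cdot \cC \coloneqq \{h[K] : K \in \cC\}$. By Zorn's lemma, every nested family of subcontinua extends to a chain. The least element of a chain is a singleton, whose point is called the \emph{root}.

For open sets $W, U \sub X$, consider the open set of chains that reach $U$ before leaving $W$:
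\[
\bO(W,U) \coloneqq \{\cC \in \chains(X) : \text{some } K \in \cC \text{ is contained in } W \text{ and meets } U\}.
\]
In particular, $\bO(U,U)$ consists of the chains whose root is in $U$.

\begin{definition}
An \emph{itinerary} is a finite sequence of pairs $(W_j,U_j)_{1 \le j \le n}$, where $W_1 \sub \dots \sub W_n$ are connected open sets and each $U_j \sub W_j$ is open and nonempty.
\end{definition}

\begin{lemma}
\label{lem:itinerary}
For every nonempty open $\bV \sub \chains(X)$ there is an itinerary such that $\bigcap_{j} \bO(W_j,U_j) \sub \bV$.
\end{lemma}
\begin{proof}
By maximality, distinct chains $\cC, \cC'$ have incomparable elements $K \in \cC$ and $K' \in \cC'$. Choose an open set $U$ meeting $K$ whose closure misses $K'$, and an open set $U'$ meeting $K'$ whose closure misses $K$. Then $\bO(X \setminus \Cl(U'), U)$ and $\bO(X \setminus \Cl(U), U')$ are disjoint neighborhoods of $\cC$ and $\cC'$. So the sets $\bO(W,U)$ generate a Hausdorff topology. It is coarser than the compact topology of $\chains(X)$, and hence equal to it.

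Given $\cC \in \bV$, we thus have $\cC \in \bigcap_{j=1}^n \bO(W_j,U_j) \sub \bV$ for some open sets $W_j, U_j$. Choose witnesses $K_j \in \cC$ and reorder so that $K_1 \sub \dots \sub K_n$. Let $W_j'$ be the component of $W_j \cap \dots \cap W_n$ containing $K_j$. Then $(W_j', U_j \cap W_j')_j$ is the required itinerary.
\end{proof}

\section{Lifts and Winding Numbers}
\label{sec:lifts}

Let $F$ be a continuous map from a subset of $X$ to $\T$. A \emph{lift of $F$ on a set} $S$ is a continuous function $\theta \colon S \to \R$ that equals $F$ modulo $1$. A \emph{lift along a path} $\lambda$ is a continuous real function $\Lambda$ that equals $F \circ \lambda$ modulo $1$. Lifts along a path always exist and are unique up to adding an integer. Hence $F$ has a lift on every arc in its domain, and on every union of two such arcs with exactly one common point. The \emph{winding number} $\wind_F(\lambda) \in \Z$ of a closed path is the total increment of a lift along it.

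The following facts are standard.

\begin{lemma}
\label{lem:lifts}
\mbox{}
\begin{enumerate}
\item \label{itm:extend-map} A continuous map from a closed set $A \sub X$ to $\T$ extends continuously to a neighborhood of $A$, and also to the union of $A$ with any arc.
\item \label{itm:extend-lift} If the domain of $F$ is open, every lift of $F$ on a compact set extends to a lift on an open neighborhood of that set.
\item \label{itm:simple} A closed path with nonzero winding number contains a simple closed curve with nonzero winding number.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) View $\T$ as the unit circle in $\R^2$, extend by Tietze's theorem, and normalize where the extension is nonzero. For an arc $\alpha$, interpolate on each component of $\alpha \setminus A$ along a shortest arc of $\T$ between the two end values. Use a constant if fewer than two end values are prescribed.

(2) Extend the lift to a continuous $\bar\theta \colon X \to \R$. On the open set where $\bar\theta(x) - F(x) \ne 1/2$ in $\T$, replace $\bar\theta(x)$ by the nearest real number that represents $F(x)$.

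(3) Let $\Lambda$ be a lift along the closed path $\lambda$. The path $(\lambda,\Lambda)$ in $X \times \R$ has distinct endpoints, so it contains an arc $(\lambda',\Lambda')$ with the same endpoints. The pairs $s<t$ with $\lambda'(s) = \lambda'(t)$ satisfy $|\Lambda'(s)-\Lambda'(t)| \ge 1$, so they form a nonempty compact set. For a pair minimizing $t-s$, the curve $\lambda'[s,t]$ is as required.
\end{proof}

The next lemma finds a single excursion from a set $S$ on which a path gains at least one turn relative to a lift on $S$.

\begin{lemma}[Finding a Chord]
\label{lem:chord}
Let $\theta$ be a lift of $F$ on a compact set $S$, and let $\Lambda$ be a lift of $F$ along a path $\lambda \colon [a,b] \to X$ with endpoints in $S$. For $t \in \lambda^{-1}(S)$ put
\[
e(t) \coloneqq \Lambda(t) - \theta(\lambda(t)) \in \Z.
\]
If $e(a) = 0 < e(b)$, then there are $u<v$ in $\lambda^{-1}(S)$ such that $e(u) \le 0 < e(v)$ and $\lambda(t) \notin S$ for $u<t<v$.
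\end{lemma}
\begin{proof}
The sets $\{e \le 0\}$ and $\{e \ge 1\}$ are compact and partition $\lambda^{-1}(S)$. Let $v$ be the least element of the second set, and let $u$ be the largest element of the first set below $v$.
\end{proof}

\section{Arcs and Open Sets of Chains}
\label{sec:arcs}

\begin{definition}
An arc $\alpha$ \emph{follows} the itinerary $(W_j,U_j)_j$ if for each $j$ there is $t_j$ such that $\alpha[0,t_j] \sub W_j$ and $\alpha(t_j) \in U_j$.

A \emph{tube around} an arc $\alpha$ is a triple $(N,P,Q)$, where $N$ is a connected open neighborhood of $\alpha$, and $P, Q \sub N$ are disjoint open neighborhoods of $\alpha(0)$ and $\alpha(1)$ respectively. A path \emph{traverses} the tube if it lies in $N$, starts in $P$ and ends in $Q$.
\end{definition}

If $\alpha$ follows the itinerary, then every chain containing all the initial segments $\alpha[0,t]$ belongs to $\bigcap_j \bO(W_j,U_j)$. The condition on $t_j$ is open, so we may always take $0<t_j<1$. Note also that a tube can be shrunk so that $N$ lies in any given neighborhood of $\alpha$.

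\begin{lemma}[Thickening an Arc]
\label{lem:tube}
If an arc $\alpha$ follows an itinerary, then there is a tube around $\alpha$ such that every arc traversing it follows the itinerary too.
\end{lemma}
\begin{proof}
Extend $\alpha^{-1}$ to a continuous function $r \colon X \to [0,1]$. The arc $\alpha$ misses the finitely many closed sets
\[
\{r \le t_j\} \setminus W_j \qquad\text{and}\qquad \{r = t_j\} \setminus U_j .
\]
Let $N$ be a connected open neighborhood of $\alpha$ that also misses them. Put $P \coloneqq N \cap \{r < \min_j t_j\}$ and $Q \coloneqq N \cap \{r > \max_j t_j\}$. Along an arc traversing this tube, $r$ takes the value $t_j$. The first time it does so, the arc is in $U_j$ and has not left $W_j$.
\end{proof}

The next proof is a continuous form of the doubling argument in \cite[Section 6.1]{BCV}.

\begin{proposition}
\label{prop:arcs}
Every itinerary is followed by some arc.
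\end{proposition}
\begin{proof}
We use induction on the length $n$. For $n=1$, take any arc in $U_1$. For $n>1$, let $\alpha$ follow the first $n-1$ pairs. Cutting it at the largest of the times $t_j$, we may assume that $\alpha \sub W_n$. Take a tube $(N,P,Q)$ as in Lemma~\ref{lem:tube} with $N \sub W_n$. By Corollary~\ref{cor:three-arcs} there are independent arcs $\alpha_1, \alpha_2$ in $N$ from $\alpha(0)$ to $\alpha(1)$. Both follow the first $n-1$ pairs.

The open set $W_n \setminus \{\alpha(0)\}$ is connected, so it contains an arc $\lambda$ from $\alpha(1)$ to a point of $U_n$. Let $y$ be the last point of $\lambda$ in $\alpha_1 \cup \alpha_2$; by symmetry, say $y \in \alpha_2$. Run through $\alpha_1$, go back along $\alpha_2$ as far as $y$, and finish along $\lambda$. Since $y \ne \alpha(0)$, this is an arc. It begins with $\alpha_1$, lies in $W_n$ and ends in $U_n$, so it follows the whole itinerary.
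\end{proof}

\section{Meagerness of Orbits}
\label{sec:proof}

\subsection{Spirals}

A \emph{lasso} $(\beta,\gamma)$ consists of an arc $\beta$ and a simple closed curve $\gamma$ whose only common point is $\beta(1) = \gamma(0)$. We parametrize $\gamma$ by $\R$, with period $1$ and injectively on $[0,1)$. The path $\beta \conc \gamma$ runs through $\beta$ and then once around $\gamma$.

\begin{proposition}[Growing a Spiral]
\label{prop:spiral}
Let $Y \sub G$ be open subsets of $X$ and let $F \colon G \to \T$ be continuous. Let $(\beta_0,\gamma_0)$ be a lasso in $G$ with $\beta_0(0) \notin Y$, $\gamma_0 \sub Y$ and $\wind_F(\gamma_0) > 0$. Fix a lift along $\beta_0 \conc \gamma_0$, and suppose that it stays above $-M$.

Then for every integer $k \ge 0$ there is an arc that shares an initial segment with $\beta_0$ and afterwards stays in $Y$, and along which the lift with the same initial value stays above $-M$ and ends above $k-M$.
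\end{proposition}
\begin{proof}
All inequalities described by ``above'' are strict, and all lifts along paths from $\beta_0(0)$ start at the given value. By induction on $k$, we find a lasso $(\beta,\gamma)$ such that:
\begin{enumerate}
\item[(a)] $\beta$ shares an initial segment with $\beta_0$ and afterwards stays in $Y$, the curve $\gamma$ lies in $Y$, and $\wind_F(\gamma)>0$;
\item[(b)] the lift along $\beta \conc \gamma$ stays above $-M$ on $\beta$, and above $k-M$ on $\gamma$.
\end{enumerate}
The arc $\beta$ is then as required. For $k=0$ take $(\beta_0,\gamma_0)$. Suppose that $(\beta,\gamma)$ works for $k$. We shall replace most of $\gamma$ by two strands, prolong $\beta$ along one of them, and close up the other.

\smallskip
\emph{The two strands.}
Let $\Gamma \colon \R \to \R$ be the lift along $\gamma$ that continues the lift along $\beta$. Thus $\Gamma(t+1) = \Gamma(t) + \wind_F(\gamma) \ge \Gamma(t)+1$. By (b) and continuity, there is $a \in (0,1)$ such that
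\begin{equation}
\label{eq:Gamma}
\Gamma > k-M \text{ on } [a-1,1], \qquad\text{and hence}\qquad \Gamma > k+1-M \text{ on } [a,1].
\end{equation}
Fix $b \in (a,1)$ and consider the arc $I \coloneqq \gamma[b-1,a]$, whose endpoints are $\gamma(b)$ and $\gamma(a)$. The lift along $\beta$ and the restriction of $\Gamma$ to $[b-1,a]$ define a lift $\theta$ on $\beta \cup I$. Extend it to a neighborhood by Lemma~\ref{lem:lifts}(\ref{itm:extend-lift}). Let $N \sub Y$ be a connected open neighborhood of $I$ on which $\theta$ is defined and $\theta > k-M$. By Corollary~\ref{cor:three-arcs}, there is a simple closed curve $S \sub N$ through $\gamma(a)$ and $\gamma(b)$.

Apply Lemma~\ref{lem:chord} to $S$, $\theta$ and the path $\gamma[a,b]$ with the lift $\Gamma$. Here $e(a)=0$ and $e(b) = \Gamma(b)-\Gamma(b-1) > 0$. We obtain $a \le u<v \le b$ such that $e(u) \le 0 < e(v)$ and the arc $\gamma[u,v]$ meets $S$ exactly in its endpoints.

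Let $q$ be the first point of the arc $\beta \conc \gamma[0,a]$ that lies in $S$. It exists because $\gamma(a) \in S$, and it differs from $\gamma(v)$ because $a<v<1$. The points $\gamma(u)$ and $\gamma(v)$ cut $S$ into two arcs $S_1$ and $S_2$, which we label so that $q \in S_1$.

\smallskip
\emph{The new lasso.}
Let $\beta'$ run along $\beta \conc \gamma[0,a]$ up to $q$, and then along $S_1$ to $\gamma(u)$. Let $\gamma'$ run along $\gamma[u,v]$, and then along $S_2$ back to $\gamma(u)$. Before reaching $q$, the arc $\beta'$ misses both $S$ and $\gamma[a,b]$. From $q$ on, it lies in $S_1 \setminus \{\gamma(v)\}$. So $\beta'$ meets $\gamma'$ only in $\gamma(u)$, and $(\beta',\gamma')$ is a lasso.

The lift along $\beta'$ is given by $\theta$. It stays above $-M$, since $\beta' \sub \beta \cup N$, and it ends at $\Gamma(u)-e(u)$. It continues along $\gamma[u,v]$ as $\Gamma - e(u) \ge \Gamma$, and then along $S_2$ as $\theta + e(v)-e(u) \ge \theta+1$. Both are above $k+1-M$, by \eqref{eq:Gamma} and the choice of $N$. This proves (b) for $k+1$. Finally, (a) holds because $\gamma \cup S \sub Y$ and $\wind_F(\gamma') = e(v)-e(u) > 0$.
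\end{proof}

\subsection{Avoidable cycles}

To attach spirals in both directions to an arc that follows an itinerary, we need a suitable curve disjoint from that arc. The curve may depend on the itinerary, but the map that measures its winding may not.

\begin{definition}
\label{def:avoidable}
An \emph{avoidable cycle} in $X$ consists of a closed set $A$, an open set $Y$ with $\Cl(Y) \sub \Int(A)$, and a continuous map $f \colon A \to \T$, with the following property. For every tube around an arc of $X$, some arc traversing the tube is disjoint from some closed path $\gamma$ in $Y$ with $\wind_f(\gamma) \ne 0$.
\end{definition}

\begin{theorem}
\label{thm:criterion}
If $X$ has an avoidable cycle, then every orbit in $\chains(X)$ is meager.
\end{theorem}
\begin{proof}
Let $(A,Y,f)$ be an avoidable cycle. By compactness there is $\varepsilon>0$ such that, whenever $d(x,x')<2\varepsilon$ and at least one of $x,x'$ is in $Y$, we have
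\begin{equation}
\label{eq:epsilon}
x,x' \in A \qquad\text{and}\qquad f(x)-f(x') \ne 1/2 \ \text{ in } \T .
\end{equation}
Let $H$ be the open set of homeomorphisms that move every point by less than $\varepsilon$, and fix $\cC \in \chains(X)$. Since $\Homeo(X)$ is separable and metrizable, it is covered by countably many left translates of $H$. So it suffices to show that $H \cdot \cC$ is nowhere dense. Given a nonempty open $\bV \sub \chains(X)$, we construct nonempty open sets $\bW^+, \bW^- \sub \bV$ that cannot both meet $H \cdot \cC$.

\smallskip
\emph{Two trees.}
Take an itinerary for $\bV$ as in Lemma~\ref{lem:itinerary}. By Proposition~\ref{prop:arcs}, Lemma~\ref{lem:tube} and Definition~\ref{def:avoidable}, some arc $\alpha$ following it is disjoint from a closed path $\gamma$ in $Y$ with $\wind_f(\gamma) \ne 0$. By Lemma~\ref{lem:lifts}(\ref{itm:simple}), we may take $\gamma$ to be a simple closed curve, oriented so that $\wind_f(\gamma)>0$. Let $\beta$ be an arc from $\alpha$ to $\gamma$ that meets them only in its endpoints, and base $\gamma$ at $\beta(1)$.

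By Lemma~\ref{lem:lifts}(\ref{itm:extend-map}), $f$ extends to a continuous map $F \colon G \to \T$ on an open set $G \supseteq A \cup \alpha \cup \beta$. Choose a lift $\theta$ of $F$ on $\alpha \cup \beta$. Choose an integer $M$ such that $\theta$, and its continuations once around $\gamma$ in either direction, take values in $(-M,M)$.

Apply Proposition~\ref{prop:spiral} twice, with $k = 4M+1$ and with $Y \setminus \alpha$ in place of $Y$: first to $F$ and $(\beta,\gamma)$, and then to $-F$ and the same lasso with $\gamma$ reversed. We obtain arcs $\sigma^+$ and $\sigma^-$, each meeting $\alpha$ only in $\beta(0)$. Let $\theta^\pm$ be the lift of $F$ on $\alpha \cup \sigma^\pm$ that agrees with $\theta$ on $\alpha$. Then $\pm\theta^\pm > 3M+1$ at the end of $\sigma^\pm$, and every $x \in \alpha \cup \sigma^\pm$ satisfies
\begin{gather}
\pm\theta^\pm(x) > -M, \label{eq:one-sided} \\
x \in Y \quad\text{or}\quad |\theta^\pm(x)|<M. \label{eq:bounded}
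\end{gather}
Indeed, a point outside $Y$ lies on $\alpha$ or on the initial segment that $\sigma^\pm$ shares with $\beta$, and there $\theta^\pm = \theta$. Conditions \eqref{eq:one-sided} and \eqref{eq:bounded} are open. So, by Lemma~\ref{lem:lifts}(\ref{itm:extend-lift}), we can extend $\theta^\pm$ to a lift on an open set $N^\pm \supseteq \alpha \cup \sigma^\pm$ on which they still hold. Put
\begin{gather*}
P^\pm \coloneqq \{x \in N^\pm : |\theta^\pm(x)|<M\}, \qquad Q^\pm \coloneqq \{x \in N^\pm : \pm\theta^\pm(x) > 3M+1\}, \\
\bW^\pm \coloneqq \bV \cap \bO(P^\pm,P^\pm) \cap \bO(N^\pm,Q^\pm).
\end{gather*}
The open set $\bW^\pm$ is nonempty, since it contains every chain that has $\alpha \cup \sigma^\pm$ and all the $\alpha[0,t]$ among its elements.

\smallskip
\emph{The skipped value.}
Suppose that $h^+, h^- \in H$ satisfy $h^\pm \cdot \cC \in \bW^\pm$. Then there are $K^+, K^- \in \cC$ such that $h^\pm[K^\pm]$ lies in $N^\pm$ and meets $Q^\pm$. Let $K$ be the smaller of $K^+$ and $K^-$. The function
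\[
\Delta(x) \coloneqq \theta^+(h^+(x)) - \theta^-(h^-(x))
\]
is defined and continuous on $K$. At the root of $\cC$ we have $\Delta<2M$, because $h^\pm$ maps the root into $P^\pm$. On the other hand, some $x \in K$ satisfies $h^+(x) \in Q^+$ or $h^-(x) \in Q^-$. In either case \eqref{eq:one-sided} gives $\Delta(x) > 2M+1$. As $K$ is connected, there is $z \in K$ with
\[
\Delta(z) = 2M + 1/2 .
\]
By \eqref{eq:bounded}, one of $h^+(z)$ and $h^-(z)$ lies in $Y$. These two points are less than $2\varepsilon$ apart, so \eqref{eq:epsilon} applies to them. Thus both lie in $A$, and modulo $1$ we have $\Delta(z) = f(h^+(z)) - f(h^-(z)) \ne 1/2$. This is a contradiction, as $M$ is an integer.
\end{proof}

It remains to find an avoidable cycle in each case of Theorem~\ref{thm:main}. In the first two cases it comes from a simple closed curve $\gamma$. Extend a homeomorphism $\gamma \to \T$ to a continuous map $f$ on a closed neighborhood $A$ of $\gamma$, and choose an open set $Y \supseteq \gamma$ with $\Cl(Y) \sub \Int(A)$. We call $(A,Y,f)$ a \emph{triple around $\gamma$}. Note that $\wind_f(\gamma) = \pm 1$, and that $A$ can be taken inside any given neighborhood of $\gamma$.

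\subsection{Locally non-planar open subset}

\begin{proposition}
\label{prop:non-planar}
If $X$ has a nonempty locally non-planar open subset $O$, then it has an avoidable cycle.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:three-arcs}, $O$ contains a simple closed curve $\gamma$. Let $(A,Y,f)$ be a triple around $\gamma$ with $A \sub O$. In order to use Fact~\ref{fact:DAP}, we thicken $X$ away from $A$. Let
\[
X' \coloneqq \{(x,w) \in X \times \R^3 : |w| \le d(x,A)\},
\]
and let $\pi \colon X' \to X$ be the projection. If $B$ is the closed unit ball of $\R^3$, then $X'$ is a continuous image of $X \times B$, so it is a Peano continuum. Over $X \setminus A$ it is a copy of $(X \setminus A) \times B$, and over $A$ the fibers of $\pi$ are points. A nonempty open subset of $X'$ therefore contains a $3$-ball or is a copy of an open subset of $O$. So $X'$ is locally non-planar.

No point $z \in X'$ is locally separating, because $z$ has arbitrarily small open neighborhoods that stay connected when $z$ is removed. Over $X \setminus A$, take products of connected open sets. Over $A$, take $\pi^{-1}(U)$ for a connected open $U \ni \pi(z)$; here $U \setminus \{\pi(z)\}$ is connected, and each fiber is connected and meets $X \times \{0\}$.

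Now let a tube around an arc $\alpha$ of $X$ be given. Base $\gamma$ at a point outside $\alpha$. Choose a connected open neighborhood $D$ of this point such that $\Cl(D) \sub Y \setminus \alpha$ and $f[D]$ lies in an arc of $\T$ of length $1/4$. By Fact~\ref{fact:DAP}, there are disjoint paths $\alpha'$ and $\gamma'$ in $X'$ so close to $(\alpha,0)$ and $(\gamma,0)$ that:
\begin{itemize}
\item $\pi \circ \alpha'$ traverses the tube and misses $D$;
\item $\pi \circ \gamma'$ lies in $Y$ and has both endpoints in $D$, and the total increment of a lift of $f$ along it exceeds $1/2$ in absolute value.
\end{itemize}
The two projected paths are disjoint, because the fibers over $Y$ are points. Closing up $\pi \circ \gamma'$ inside $D$, we get a closed path in $Y$ that has nonzero winding number and misses $\pi \circ \alpha'$. The latter path contains an arc traversing the tube.
\end{proof}

\subsection{Non-locally-separating simple closed curve}

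\begin{proposition}
\label{prop:curve}
If $X$ contains a simple closed curve $\gamma$ that is not locally separating, then it has an avoidable cycle.
\end{proposition}
\begin{proof}
The curve $\gamma$ has empty interior. Otherwise some open subarc of it would be open in $X$, and the points of that subarc would be locally separating. So, for every tube $(N,P,Q)$, the connected open set $N \setminus \gamma$ meets both $P$ and $Q$, and hence contains an arc traversing the tube. Any triple around $\gamma$ is therefore an avoidable cycle.
\end{proof}

\subsection{Circular covering}

\begin{proposition}
\label{prop:essential}
If some continuous $f \colon X \to \T$ has nonzero winding number along a closed path, then $(X,X,f)$ is an avoidable cycle.
\end{proposition}
\begin{proof}
Let $(N,P,Q)$ be a tube around an arc $\alpha$. By Lemma~\ref{lem:lifts}(\ref{itm:extend-lift}), we can shrink it so that $f$ has a lift $\theta$ on $N$. By Corollary~\ref{cor:three-arcs} there are independent arcs $\alpha_1,\alpha_2,\alpha_3$ in $N$ from $\alpha(0)$ to $\alpha(1)$. Let $S$ be their union.

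Since $X$ is arcwise connected, there is a closed path $\lambda$ based at $\alpha(0)$ with $\wind_f(\lambda)>0$. Apply Lemma~\ref{lem:chord} to the lift along $\lambda$ that starts at $\theta(\alpha(0))$. We get a subpath $\lambda[u,v]$ which is in $S$ only at times $u$ and $v$, with $e(u)<e(v)$. Its endpoints lie in the union of two of the three arcs, say $\alpha_2 \cup \alpha_3$. Close it up inside $\alpha_2 \cup \alpha_3$. The resulting closed path has winding number $e(v)-e(u) \ne 0$, and it meets $\alpha_1$ at most in the endpoints of $\alpha_1$. After removing a short piece from each end, $\alpha_1$ still traverses the tube and misses this closed path.
\end{proof}

\begin{lemma}
\label{lem:circular}
If $X$ has a circular covering, then some continuous $f \colon X \to \T$ has winding number $1$ along a closed path.
\end{lemma}
\begin{proof}
Let $(\varphi_i)$ be a partition of unity subordinate to the covering $(O_i)$, and index both $\ell$-periodically by $\Z$. Define $\theta_i \colon O_i \to \R$ by
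\[
\theta_i \coloneqq (i + \varphi_{i+1} - \varphi_{i-1})/\ell .
\]
Since $\ell \ge 4$, no third member of the covering meets both $O_i$ and $O_{i+1}$. So $\varphi_i + \varphi_{i+1} = 1$ and $\theta_i = \theta_{i+1}$ on $O_i \cap O_{i+1}$. As $\theta_{i+\ell} = \theta_i+1$, the functions $\theta_i$ are lifts of a single continuous map $f \colon X \to \T$.

A point of $\Cl(O_i) \cap \Cl(O_{i+1})$ lies in some member of the covering. That member meets both $O_i$ and $O_{i+1}$, so it is one of them. Hence we can choose points $x_i \in O_i \cap O_{i+1}$, with $x_\ell = x_0$. Joining $x_{i-1}$ to $x_i$ inside $O_i$, for $i = 1,\dots,\ell$, gives a closed path with winding number $\theta_\ell(x_0) - \theta_0(x_0) = 1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:BCV} and \ref{thm:main}]
In every case $X$ has more than one point. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:criterion} together with Propositions \ref{prop:non-planar}, \ref{prop:curve} and \ref{prop:essential}. Each hypothesis of Theorem~\ref{thm:BCV} implies the corresponding hypothesis of Theorem~\ref{thm:main}; for the third one, this is Lemma~\ref{lem:circular}. Finally, by the Baire category theorem, a meager subset of $\chains(X)$ is not comeager.
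\end{proof}

\end{document}
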